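\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Mutually touching infinite cylinders]{Mutually touching infinite cylinders\\ and the non-planarity of $K_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koizumi proved that at most $18$ congruent infinite cylinders in $\mathbb{R}^3$ can touch pairwise, by showing that five of them cannot have the same chirality in every pair.
We give a short geometric proof, in which this obstruction is reduced to the non-planarity of $K_5$.
It uses no power series, eigenvalues, Pl\"ucker coordinates or computer search.
\end{abstract}

\maketitle

\section{Introduction}

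How many congruent infinite cylinders in $\mathbb{R}^3$ can touch one another?
The question goes back to Littlewood \cite{Littlewood}.
Passing to the axes, one asks for the largest number $N$ of lines at mutual distance $1$.

A.~Bezdek \cite{Bezdek} showed that $N\leq 24$, and Boz\'oki, Lee, and R\'onyai \cite{BLR} that $N\geq 7$.
Koizumi \cite{Koizumi} lowered the upper bound to $18$.
Dillon, Koizumi, and Luo \cite{DKL} extended his method to reach $12$ by hand and $10$ by computer, and H\"ofer \cite{Hofer} reached $9$ by hand.
Recently, Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer \cite{KLMRS} gave a computer-assisted proof that $N=7$.
Our aim is a simpler proof of Koizumi's theorem:

\begin{theorem}\label{main}
If $L_1,\dots,L_n$ are lines in $\mathbb{R}^3$ with $d(L_i,L_j)=1$ for all $i\neq j$, then $n\leq 18$.
\end{theorem}

The plan is the following.
The \emph{chirality} of two skew lines $L=\mathbb{R}v+w$ and $L'=\mathbb{R}v'+w'$, directed by $v$ and $v'$, is
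$$
\varepsilon(L,L')=\sgn\langle v\times v',w-w'\rangle\in\{\pm1\}.
$$
It is symmetric in $L$ and $L'$, and it changes sign when one line is reversed.
As in \cite{Koizumi}, Ramsey's theorem reduces Theorem~\ref{main} to a statement about five lines:

\begin{theorem}\label{directed}
For five pairwise non-parallel directed lines at mutual distance $1$, the ten chiralities are not all equal.
\end{theorem}

To prove it, we mark the five directions on the unit sphere and join them by great-circle arcs.
Since $K_5$ is not planar, two arcs cross.
Look at the four corresponding cylinders from the direction of the crossing point.
If all chiralities were equal, each cylinder would pass over the next in a cycle.
But a single line of sight meets all four, so this cannot happen.

This picture replaces both algebraic steps of \cite{Koizumi}: finding the signature of the matrix $(\|v_i\times v_j\|)_{i,j}$ by a power series expansion, and comparing it with the signature of the Pl\"ucker form.
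The proofs in \cite{DKL} also rest on these two steps, while \cite{Hofer} rests on dimension bounds for isotropic spaces of symmetric $6\times6$ matrices.
We quote only two textbook facts.
First, $K_5$ cannot be drawn on the sphere without crossings \cite[Section 4.2]{Diestel}.
Second, every $2$-coloring of the edges of $K_{18}$ has a monochromatic $K_4$, that is, $R(4,4)\leq18$ \cite{GG}.\footnote{We recall the usual proof. A red-blue $K_9$ has a red $K_3$ or a blue $K_4$. Otherwise each vertex has at most $3$ red neighbors and, as $R(3,3)=6$, at most $5$ blue ones, so the red graph is $3$-regular on nine vertices, which is absurd. A vertex of $K_{18}$ has nine neighbors in one color, say red, and we apply this to them.}

The use of chirality in this problem goes back to Pikhitsa and Choi \cite{PC}.
Theorem~\ref{directed} was proposed by P.~Pikhitsa and S.~Pikhitsa \cite{PP1} and proved in \cite{Koizumi}, from which we take the Ramsey step.
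The statement of our four-line lemma is equivalent to \cite[Lemma 3.5]{KLMRS}, which is proved there algebraically and serves as input to a computer search.
To our knowledge, the new points are its proof by a common tangent line and its combination with the non-planarity of $K_5$.

\section{A geometric lemma}\label{sec:lemma}

In this section, the lines $L_i=\mathbb{R}v_i+w_i$ are pairwise non-parallel, at mutual distance $1$, and directed by unit vectors $v_i$.
We write $\varepsilon_{ij}=\varepsilon(L_i,L_j)$, and $C_i$ for the closed solid cylinder of radius $1/2$ around $L_i$.

Any three of the $v_i$ are linearly independent, as noted in \cite[Lemma 1]{Hofer}.
Indeed, the distance between two non-parallel horizontal lines is the difference of their heights, and three real numbers cannot be at mutual distance $1$.

Let $\Pi_{ij}$ be the plane that bisects the common perpendicular of $L_i$ and $L_j$ at a right angle.
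It has normal vector $v_i\times v_j$, it separates $C_i$ from $C_j$, and it is tangent to each of them along a line parallel to the axis.
The vector $\varepsilon_{ij}\,v_i\times v_j$ points to the side containing $C_i$.
Hence
\begin{equation}\label{sign}
\varepsilon_{ij}=\sgn\langle v_i\times v_j,x-y\rangle
\qquad\text{for all } x\in C_i\setminus\Pi_{ij},\ y\in C_j.
\end{equation}

By the \emph{arc} $v_iv_j$ we mean the shorter great-circle arc from $v_i$ to $v_j$ on the unit sphere.

\begin{lemma}\label{geometric}
If the arcs $v_1v_3$ and $v_2v_4$ meet, then $\varepsilon_{12},\varepsilon_{23},\varepsilon_{34},\varepsilon_{41}$ are not all equal.
\end{lemma}

The figure shows the excluded configuration, seen from the direction of a common point of the two arcs.

\begin{center}
\begin{tikzpicture}[scale=0.9]
  \fill[black!10] (-2,-1) rectangle (2,1);
  \fill[black!10] (-1,-2) rectangle (1,2);
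  \draw[dashed] (-2.3,0) -- (2.3,0) node[right] {$\Pi_{13}$};
  \draw[dashed] (0,-2.3) -- (0,2.5) node[above] {$\Pi_{24}$};
  \begin{scope}[thick]
    \draw (-2,-0.5) node[left] {$L_1$} -- (-0.65,-0.5);
    \draw[->] (-0.35,-0.5) -- (2,-0.5);
    \draw (0.5,-2) node[below] {$L_2$} -- (0.5,-0.65);
    \draw[->] (0.5,-0.35) -- (0.5,2);
    \draw (2,0.5) node[right] {$L_3$} -- (0.65,0.5);
    \draw[->] (0.35,0.5) -- (-2,0.5);
    \draw (-0.5,2) node[above] {$L_4$} -- (-0.5,0.65);
    \draw[->] (-0.5,0.35) -- (-0.5,-2);
  \end{scope}
  \fill (0,0) circle (2pt);
  \node at (0.2,0.22) {$\ell$};
\end{tikzpicture}
\end{center}

\begin{proof}
We read indices modulo $4$.
A common point $e$ of the two arcs can be written as
$$
e=u_1+u_3=u_2+u_4,\qquad u_i=t_iv_i,\quad t_i\geq0.
$$
All $t_i$ are positive, because any three of the $v_i$ are independent.
Since $u_{i+2}=e-u_i$, we have
$$
\langle u_{i+1}\times u_{i+2},e\rangle=\langle u_i\times u_{i+1},e\rangle,
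$$
so this number does not depend on $i$. Call it $\delta$.

The planes $\Pi_{13}$ and $\Pi_{24}$ are parallel to $e$ but not to each other, so they meet in a line $\ell=\mathbb{R}e+p$.
The plane $\Pi_{i,i+2}$ contains $\ell$ and touches $C_i$ along a line of direction $v_i$.
As $v_i$ is not parallel to $e$, these two lines meet in a point
$$
x_i=s_ie+p\in C_i.
$$
The cylinder $C_i$ has only one tangent plane at $x_i$, namely $\Pi_{i,i+2}$.
The tangent plane $\Pi_{i,i+1}$ is a different one, because $v_i,v_{i+1},v_{i+2}$ are independent.
Thus $x_i\notin\Pi_{i,i+1}$, and \eqref{sign} gives
$$
\varepsilon_{i,i+1}=\sgn\langle u_i\times u_{i+1},x_i-x_{i+1}\rangle=\sgn\bigl(\delta(s_i-s_{i+1})\bigr).
$$
The four numbers $\delta(s_i-s_{i+1})$ add up to $0$, so they are neither all positive nor all negative.
\end{proof}

\begin{remark}
In \cite[Lemma 3.5]{KLMRS}, four lines are in effect directed so that a positive combination of their directions vanishes, and the conclusion amounts to saying that no $4$-cycle has constant chirality.
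Reversing two opposite lines of the cycle turns this statement into Lemma~\ref{geometric}, and conversely.
The proof given there combines an identity for Pl\"ucker coordinates with the triangle inequality.
\end{remark}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{directed}]
Let $v_1,\dots,v_5$ be the unit direction vectors.
The ten arcs $v_iv_j$ form a drawing of $K_5$ on the sphere.
No three of the $v_i$ lie on a great circle, so no arc passes through a third vertex, and two arcs with a common endpoint meet only there.
Since $K_5$ is not planar, two arcs with four distinct endpoints must meet.
By Lemma~\ref{geometric}, the chiralities are not all equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume first that two of the lines, say $L_1$ and $L_2$, are parallel, and project orthogonally along them.
The lines parallel to $L_1$, including $L_1$ itself, become points of a plane at mutual distance $1$, so there are at most three of them.
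Let $p_1,p_2$ be the images of $L_1,L_2$.
Each remaining line projects to a line at distance $1$ from both $p_1$ and $p_2$.
This image cannot separate $p_1$ from $p_2$, since $\|p_1-p_2\|<2$, so it is one of the two parallels to $p_1p_2$ at distance $1$.
The remaining lines therefore lie in two planes.
A plane contains at most two lines at mutual distance $1$, and hence $n\leq3+2+2=7$.

Now assume that no two lines are parallel and that $n\geq19$.
Direct $L_{19}$ arbitrarily, and direct $L_1,\dots,L_{18}$ so that each has chirality $+1$ with $L_{19}$.
Since $R(4,4)\leq18$, some four of these eighteen lines have the same chirality in all six pairs.
If this chirality is $-1$, reverse $L_{19}$.
These four lines together with $L_{19}$ then contradict Theorem~\ref{directed}.
\end{proof}

\begin{remark}
When no two cylinders are parallel, the proof needs neither equal radii nor round cross-sections.
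Let each cross-section be a planar convex body with a unique supporting line at every boundary point, and let $w_i$ be an interior point of $C_i$.
Two cylinders that meet and have disjoint interiors are still separated by a common tangent plane $\Pi_{ij}$, which contains a generating line of each, so \eqref{sign} holds.
Any three directions are still independent, since three intervals of positive length cannot touch pairwise without overlapping.
The proofs of Lemma~\ref{geometric} and Theorem~\ref{directed} and the Ramsey step now apply unchanged.
Thus at most $18$ pairwise non-parallel cylinders with smooth convex cross-sections can touch pairwise.
Cylinders of this kind were studied by heuristic arguments in \cite{PP1,PP2}.
\end{remark}

\end{document}
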